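\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\B}{\mathbb B}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\ov}{\overline}

\title[Inequivalent deformations of domains]{Winding numbers and inequivalent
deformations of domains in complex euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaussier and Gong showed that two smooth families of domains in $\cc^n$ can be
biholomorphic fiber by fiber although the biholomorphisms cannot be chosen
continuously. We give a short proof based on the Cauchy inequalities and
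winding numbers. A single construction yields $m$-connected planar domains for
every $m\geq3$ and strictly pseudoconvex domains in every dimension $n\geq2$.
As a complement, we obtain strictly convex examples from the Schwarz lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The aim of this note is to explain by elementary means why holomorphic
equivalences between the fibers of two deformations of domains need not fit
together continuously. For compact complex manifolds, pointwise isomorphic
families that are not locally isomorphic go back to
Kodaira--Spencer~\cite{KS58}. Meersseman~\cite{Me} studied this phenomenon
further and found differentiable examples among complex tori.

Let $\{D^\la\}$ be a family of bounded domains in $\cc^n$ with $C^\infty$
boundary. We let $\la$ range over $[-1,1]$; an affine change of parameter gives
the interval $[0,1]$ of~\cite{GG}. As in that paper, the family is {\it smooth}
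if there are diffeomorphisms $\Gamma^\la\colon\ov{D^0}\to\ov{D^\la}$ with
$\Gamma^\la(z)$ of class $C^\infty$ in $(z,\la)$. A family of mappings
$F^\la\colon D^\la\to\cc^n$ is {\it continuous} if $(z,\la)\mapsto F^\la(z)$ is
continuous on $\bigcup_\la D^\la\times\{\la\}$. Nothing is required at the
boundary.

Bertrand--Gong~\cite{BG14} established the smooth dependence of Riemann
mappings on a parameter, and they asked whether two smooth families with
biholomorphic fibers are always smoothly equivalent. Gaussier--Gong~\cite{GG}
showed that the answer is yes for $2$-connected planar domains and no in
general. We give a new proof of their negative result, \cite[Theorem~1.2]{GG},
including its refinements on connectivity and pseudoconvexity:

\begin{thm}[Gaussier--Gong]\label{negative}
For every $n\geq1$ one can find smooth families $\{D^\la\}$ and
$\{\tilde D^\la\}$ of bounded domains in $\cc^n$ with $C^\infty$ boundary such
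that biholomorphisms $F^\la\colon D^\la\to\tilde D^\la$ exist for all $\la$,
but no choice of them is a continuous family. For $n=1$ the domains can be
taken $m$-connected, for any given $m\geq3$. For $n\geq2$ they can be taken
strictly pseudoconvex.
\end{thm}

From~\cite{GG} we borrow the way of producing the two families: deform a
symmetric domain, flatly at $\la=0$, and apply the symmetry to the fibers with
$\la<0$. The work in~\cite{GG} lies in showing that the deformed domains are
rigid, that is, have no automorphism besides the identity. For $n=1$ this takes
Koebe's theorem on circular domains and a case analysis of M\"obius
transformations. For $n\geq2$ it takes Fefferman's extension
theorem~\cite{Fe74}, the Chern--Moser invariants~\cite{CM74} and an argument of
Burns--Shnider--Wells~\cite{BSW78}. Later,
Gaussier--Gong--Zimmer~\cite[Proposition~1.5]{GGZ} proved the more general
result that every non-rigid strictly pseudoconvex domain is the central fiber
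of such a pair of families. They also answered the question of Bertrand--Gong
affirmatively for rigid strictly pseudoconvex fibers.

Our proof does without rigidity, and it uses no boundary regularity or
classification of biholomorphisms. We make the deformation large, shrinking one
hole of the domain until it is tiny. By the Cauchy inequalities, the image of a
loop around the tiny hole cannot wind around a hole of radius one. On the other
hand, winding numbers are constant in a continuous family. It is therefore
enough to put the tiny holes of $\tilde D^1$ and $\tilde D^{-1}$ in different
places. The argument is the same for all $n$ and $m$.

This proof uses the whole parameter interval. In the examples of~\cite{GG},
continuity already fails at $\la=0$, and the domains are strictly convex when
$n\geq2$. These properties are not part of Theorem~\ref{negative}, but they too
can be had without proving rigidity:

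\begin{prop}\label{local}
The families in Theorem~$\ref{negative}$ can be chosen so that every family of
biholomorphisms $F^\la\colon D^\la\to\tilde D^\la$ is discontinuous at some
point of $D^0\times\{0\}$. For $n\geq2$ one can require in addition that all
the domains be strictly convex and that $D^0=\tilde D^0$ be the unit ball.
\end{prop}

Section~\ref{sec2} contains the complete proof of Theorem~\ref{negative}.
Section~\ref{sec3}, which is not needed for the theorem, is devoted to
Proposition~\ref{local}.

\section{Negative results in all dimensions}\label{sec2}

We begin with the usual criterion for smoothness. Suppose that
$D^\la=\{\rho^\la<0\}$, where $\rho^\la(z)$ is smooth on $\cc^n\times[-1,1]$,
the set $\{\rho\leq0\}$ is compact, and $\nabla\rho^\la\neq0$ where
$\rho^\la=0$. Then $\{D^\la\}$ is a smooth family. Indeed, multiply the
time-dependent vector field
$-(\pd_\la\rho^\la)\nabla\rho^\la/|\nabla\rho^\la|^2$ by a cut-off function
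equal to $1$ near $\{\rho=0\}$. Its flow preserves the sign of $\rho$ and
provides $\Gamma^\la$.

\subsection{Hartogs domains over circular domains}
Fix $n\geq1$ and $m\geq3$, and set
\[
P=\{4j-2m\colon j=1,\dots,m-1\},\qquad p=2m-4,\qquad R=2m.
\]
The points of $P$ are spaced $4$ apart, $P=-P$, and $p=\max P>0$. Given
$a,b\in(0,1]$, let $r_p=a$, $r_{-p}=b$, and $r_q=1$ for the other $q\in P$.
Define
\begin{gather*}
h(z)=(R^2-|z|^2)\prod_{q\in P}\bigl(|z-q|^2-r_q^2\bigr),\qquad
\Om(a,b)=\{z\in\cc\colon h(z)>0\},\\
D(a,b)=\{(z,w)\in\cc\times\cc^{n-1}\colon |w|^2<h(z)\}.
\end{gather*}
Thus $\Om(a,b)$ is the $m$-connected domain obtained from the disc $|z|<R$ by
removing the disjoint closed discs $|z-q|\leq r_q$. When $n=1$ there is no
variable $w$, and $D(a,b)=\Om(a,b)$. At a zero of $h$ exactly one factor
vanishes, so $h_z\neq0$ there. Hence the gradient of $|w|^2-h(z)$ does not
vanish on its zero set, and the criterion above applies whenever $a,b$ are
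smooth functions of $\la$.

For $n\geq2$, the standard computation for Hartogs domains shows that $D(a,b)$
is strictly pseudoconvex. Since
\[
\pd_z\pd_{\ov z}\log\bigl||z-q|^2-r^2\bigr|=-\frac{r^2}{(|z-q|^2-r^2)^2}<0,
\]
we have $(\log h)_{z\ov z}<0$, that is, $h_{z\ov z}<|h_z|^2/h$, on $\Om(a,b)$.
A complex tangent vector $(\xi,\eta)\neq0$ at a boundary point $(z,w)$
satisfies $h_z\xi=\langle\eta,w\rangle$, and the Levi form on it is
$|\eta|^2-h_{z\ov z}|\xi|^2$. This is positive if $\xi=0$. If $\xi\neq0$, then
$|w|^2=h(z)>0$, and the Cauchy--Schwarz inequality gives
$|\eta|^2\geq|h_z\xi|^2/h>h_{z\ov z}|\xi|^2$.

Finally, the maps $(z,w)\mapsto(z,tw)$, $0\leq t\leq1$, form a deformation
retraction of $D(a,b)$ onto $\Om(a,b)\times\{0\}$. Consequently, {\it a loop in
$D(a,b)$ is null-homologous if and only if its first coordinate has winding
number zero about every $q\in P$.}

\subsection{Functions on a wide annulus}
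Set $\e=1/(4R+1)$. The next lemma is a crude instance of the classical
principle that the modulus of an annulus restricts the action of holomorphic
maps on its homology; see Huber~\cite{Hu51} and Landau--Osserman~\cite{LO59}.
Winding numbers are used in a related way in \cite[Lemma~2.5]{GG}, to exclude
constant limits of biholomorphisms.

\begin{lemma}\label{wide}
Let $q\in\cc$, and let $f$ be holomorphic on $\e^2<|\zeta|<1$ with $|f|<R$ and
$|f-q|>1$. Then the loop $\theta\mapsto f(\e e^{i\theta})$ has winding number
zero about $q$.
\end{lemma}

\begin{proof}
The Laurent coefficients of $f$ satisfy $|c_k|\leq R$ and
$|c_{-k}|\leq R\e^{2k}$ for $k\geq1$. On $|\zeta|=\e$ we therefore have
\[
|f(\zeta)-c_0|\leq2R\sum_{k\geq1}\e^k=\frac12.
\]
As $|f-q|>1$, it follows that $|q-c_0|>1/2$. So the loop lies in a disc that
misses $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{negative}}
Let $s(\la)=1$ for $\la\leq0$ and $s(\la)=1-(1-\e^2)e^{1-1/\la}$ for $\la>0$.
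This is a smooth function from $[-1,1]$ to $(0,1]$ with $s(1)=\e^2$. Consider
the smooth families
\begin{equation}\label{families}
D^\la=D\bigl(s(\la)s(-\la),\,1\bigr),\qquad
\tilde D^\la=D\bigl(s(\la),\,s(-\la)\bigr).
\end{equation}
For $\la\geq0$ the two domains coincide. For $\la<0$ the map
$(z,w)\mapsto(-z,w)$ takes $D^\la$ onto $\tilde D^\la$.

Suppose that $F^\la\colon D^\la\to\tilde D^\la$ is a continuous family of
biholomorphisms, and let $f^\la$ be the first component of $F^\la$. The loop
$\gamma(\theta)=(p+2e^{i\theta},0)$ lies in every $D^\la$. For $q\in P$, the
winding number $N_q$ of $f^\la\circ\gamma$ about $q$ is an integer depending
continuously on $\la$, so it does not depend on $\la$.

The domain $D^{1}=D^{-1}=D(\e^2,1)$ contains
$\{\e^2<|z-p|\leq2\}\times\{0\}$, in which $\gamma$ is homotopic to the loop
$(p+\e e^{i\theta},0)$. We apply Lemma~\ref{wide} to the two functions
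$\zeta\mapsto f^{\pm1}(p+\zeta,0)$.
\begin{itemize}
\item On $\tilde D^1=D(\e^2,1)$ we have $|z-q|>1$ for all
$q\in P\setminus\{p\}$. Hence $N_q=0$ for $q\neq p$.
\item On $\tilde D^{-1}=D(1,\e^2)$ we have $|z-p|>1$. Hence $N_p=0$.
\end{itemize}
Thus $F^0\circ\gamma$ is null-homologous in $\tilde D^0$. Since $F^0$ is a
homeomorphism, $\gamma$ is null-homologous in $D^0$. But the first coordinate
of $\gamma$ winds once about $p$. This contradiction proves
Theorem~\ref{negative}. \qed

\section{Negative results at the central fiber}\label{sec3}

\subsection{Proof of Proposition~\ref{local} for $n=1$}
We keep the families \eqref{families}. As in~\cite{GG}, we use Koebe's
uniqueness theorem \cite[\S15.7]{Co95}: a biholomorphism between two planar
domains, each bounded by finitely many disjoint circles, is a M\"obius
transformation.

Suppose that $F^\la(z)\to F^0(z)$ for each $z\in D^0$ as $\la\to0$. A M\"obius
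transformation depends continuously on its values at three given points. Hence
$G^\la=F^{-\la}\circ(F^\la)^{-1}$ tends to the identity uniformly on the
Riemann sphere. For $\la>0$, it maps $\Om(r,1)$ onto $\Om(1,r)$, where
$r=s(\la)<1$, and so it matches up their complementary components. For small
$\la>0$ it must then preserve the disc $|z|<R$ and map $|z-p|\leq r$ onto the
strictly larger disc $|z-p|\leq1$. This is impossible, because an automorphism
of a disc preserves hyperbolic area. \qed

\subsection{Automorphisms of a dented ball}
Let $n\geq2$, let $\B$ be the unit ball of $\cc^n$, and let $e_1,\dots,e_n$ be
the standard basis. We need two textbook facts
\cite[Theorems~2.2.2 and~8.1.2]{Ru80}. First, for $a\in\B$, the standard
involutive automorphism $\varphi_a$ of $\B$ exchanging $0$ and $a$ satisfies
\begin{equation}\label{mobius}
1-|\varphi_a(z)|^2=\frac{(1-|a|^2)(1-|z|^2)}{|1-\langle z,a\rangle|^2}.
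\end{equation}
The second is the Schwarz lemma: if a holomorphic map between the open unit
balls of two norms on $\cc^n$ fixes $0$, then its derivative at $0$ has
operator norm at most one.

Fix a smooth function $\chi\colon\rr\to[0,1]$, supported in $(0,9/16)$ and
equal to $1$ on $[1/4,1/2]$. Set
\[
E_\del=\{z\in\cc^n\colon|z|^2+\del\chi(|z_1|^2)<1\},\qquad
K=\{z\in\ov\B\colon|z-e_1|\geq1/100\}.
\]
Choose $\del_0\in(0,1/2]$ so that the defining function of $E_\del$ has
positive definite real Hessian on $\cc^n$ for $0\leq\del\leq\del_0$.

The idea of the next lemma is that $E_\del$ looks rounder from points near
$e_1$ than from the origin. Measuring roundness in this way is the idea behind
the squeezing function of Deng--Guan--Zhang~\cite{DGZ}; see also
Diederich--Forn\ae ss--Wold~\cite{DFW}. We use no result from those papers.

\begin{lemma}\label{dent}
If $0<\del\leq\del_0$, then $F(0)\in K$ for every automorphism $F$ of $E_\del$.
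\end{lemma}

\begin{proof}
Let $a=F(0)$ and suppose that $|a-e_1|<1/100$, so that $1-|a|^2<1/50$. If
$z\in\B\setminus E_\del$, then $1-|z|^2\leq\del$ and $|z_1|<3/4$, whence
$|1-\langle z,a\rangle|>1/5$. By \eqref{mobius},
$1-|\varphi_a(z)|^2<\del/2$. Therefore
\[
r\B\subset\varphi_a(E_\del)\subset\B,\qquad r=\sqrt{1-\del/2}.
\]
Being bounded, convex and invariant under $z\mapsto e^{i\theta}z$, the domain
$E_\del$ is the unit ball of a norm $\|\cdot\|$. Let $L$ be the derivative at
$0$ of $G=\varphi_a\circ F$. The Schwarz lemma, applied to
$G\colon E_\del\to\B$ and to $G^{-1}\colon r\B\to E_\del$, gives
\[
r\|v\|\leq|Lv|\leq\|v\|,\qquad v\in\cc^n.
\]
The vectors $e_1$, $e_2$ and $v_\pm=\sqrt{(1-\del)/2}\,(e_1\pm e_2)$ lie on
$\pd E_\del$. By the parallelogram law,
\[
2-\del=2r^2\leq|Lv_+|^2+|Lv_-|^2
=(1-\del)\bigl(|Le_1|^2+|Le_2|^2\bigr)\leq2-2\del,
\]
which contradicts $\del>0$.
\end{proof}

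\subsection{Proof of Proposition~\ref{local} for $n\geq2$}
Write $z=(z_1,z')$. For $0<c<1$, let
\[
\tau(z)=\varphi_{ce_1}(z)
=\Bigl(\frac{c-z_1}{1-cz_1},\,-\frac{\sqrt{1-c^2}\,z'}{1-cz_1}\Bigr).
\]
Since $z_1\neq1$ on the compact set $K$, this map tends to the constant $e_1$
uniformly on $K$ as $c\to1$. Fix $c$ so that the compact sets $K$ and $\tau(K)$
are disjoint. By \eqref{mobius},
\[
\tau(E_\del)=\{z\in\cc^n\colon|z|^2+\del\psi(z_1)<1\},\qquad
\psi(z_1)=\frac{|1-cz_1|^2}{1-c^2}\,
\chi\Bigl(\Bigl|\frac{c-z_1}{1-cz_1}\Bigr|^2\Bigr).
\]
Here $\psi\geq0$ is smooth with compact support in the unit disc, and it is
extended by zero to $\cc$. After decreasing $\del_0$, this defining function
also has positive definite real Hessian for $0\leq\del\leq\del_0$.

Let $\del(\la)=\del_0e^{-1/\la^2}$, with $\del(0)=0$, and set
\[
D^\la=E_{\del(\la)},\qquad
\tilde D^\la=\begin{cases}D^\la&\text{if }\la\geq0,\\
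\tau(D^\la)&\text{if }\la<0.\end{cases}
\]
These domains are strictly convex, $D^\la$ is biholomorphic to $\tilde D^\la$,
and $D^0=\tilde D^0=\B$. As $\del(\la)$ vanishes to infinite order at $0$, the
defining functions of both families are smooth in $(z,\la)$. Both families are
thus smooth, by the criterion of Section~\ref{sec2}.

Now let $F^\la\colon D^\la\to\tilde D^\la$ be arbitrary biholomorphisms. For
$\la>0$, Lemma~\ref{dent} gives $F^\la(0)\in K$. For $\la<0$, the same lemma
applied to $\tau\circ F^\la$ gives $F^\la(0)\in\tau(K)$. Hence $F^\la(0)$ has
no limit as $\la\to0$. \qed

\end{document}
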